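\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\def\qed{\ifhmode\unskip\nobreak\fi\quad$\Box$}

\title{Rainbow matchings of size $n-1$ in sparse graphs\\ and partial transversals in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a family of matchings, a matching is \emph{rainbow} if its edges can be taken from distinct members of the family. Aharoni and Berger conjectured that $n$ matchings of size $n$ have a rainbow matching of size $n-1$. This strengthens Brualdi's conjecture on Latin squares.

We show that $m\ge n-1$ perfect matchings of any graph on $2n$ vertices have a rainbow matching of size $n-1$ if together they contain at most $n+m+1$ distinct edges. We prove the same for arrays whose columns are independent in an arbitrary matroid. In particular, the matroidal form of the conjecture holds for arrays with at most two distinct entries in each row. The results are exact and hold for every $n$. The general conjecture is not settled here.
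\end{abstract}

\section{Introduction -- Rainbow matchings with repeated edges}

Let $M_1,\dots,M_m$ be matchings in a simple graph. They may share edges and may even coincide. A matching $X$ is \emph{rainbow} if there is an injection $c:X\to\{1,\dots,m\}$ with $x\in M_{c(x)}$ for every $x\in X$.

Brualdi's conjecture says that the $n$ factors of any $1$-factorization of $K_{n,n}$ have a rainbow matching of size $n-1$. Montgomery \cite{M} proved it for large $n$. It is natural to ask how much of the structure of a Latin square is needed here. Gy\'arf\'as and S\'ark\"ozy \cite{GS} showed that an asymptotic version holds for properly colored graphs under a minimum degree condition. The following conjecture drops even the disjointness of the matchings (see \cite{ACH} for bipartite graphs and \cite{ABCZ} for arbitrary graphs).

\begin{conjecture}[Aharoni, Berger]\label{ab}
Any $n$ matchings of size $n$ have a rainbow matching of size $n-1$.
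\end{conjecture}

A rainbow matching of size $n-o(n)$ always exists, see \cite{CPS}. To reach the exact size $n-1$, Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS} allowed more matchings, and proved that $\lfloor 3n/2\rfloor-2$ suffice in bipartite graphs. Several other results, for example \cite{KY}, assume that no edge lies in many of the matchings. We consider the opposite range, where the matchings overlap heavily.

\begin{theorem}\label{graph}
Let $G$ be a graph with $2n$ vertices and $e$ edges. Any
$$m\ge\max\{n-1,\;e-n-1\}$$
perfect matchings of $G$ have a rainbow matching of size $n-1$.
\end{theorem}

Here $G$ need not be bipartite, and one can always take it to be the union of the matchings. For perfect matchings, Theorem \ref{graph} proves Conjecture \ref{ab} when $e\le 2n+1$, and it improves the bound of \cite{BGS} when $e<\lfloor 5n/2\rfloor-1$. Subdividing an edge does not change the difference between the numbers of edges and vertices, so we get the following.

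\begin{corollary}\label{subdivision}
Let $H$ be a graph with $|E(H)|\ge |V(H)|$. In every subdivision of $H$ on $2n$ vertices, any $n-1+|E(H)|-|V(H)|$ perfect matchings have a rainbow matching of size $n-1$.
\end{corollary}

The size $n-1$ in Theorem \ref{graph} is best possible. Indeed, $n-1$ copies of each of the two perfect matchings of $C_{2n}$ have no rainbow perfect matching. Some bound on $e$ is also necessary when $m=n-1$, since a factorization of two disjoint copies of $K_4$ has no rainbow matching of size three.

Conjecture \ref{ab} has a well-known extension to the intersection of two matroids \cite{ACH,AKZ}. It states that $n$ common independent sets of size $n$ have a rainbow common independent set of size $n-1$. Aharoni, Kotlar and Ziv \cite{AKZ} proved this with $n-\sqrt n$ in place of $n-1$. The statement contains the following problem on arrays. Let $L$ be an $n\times m$ array of elements of a matroid, and suppose that each column consists of $n$ distinct elements forming an independent set. An \emph{independent partial transversal} is a set of cells in distinct rows and columns whose entries are distinct and form an independent set.

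\begin{theorem}\label{matroid}
Let $L$ be an array as above, and let $d_r$ be the number of distinct entries in row $r$. If $m\ge n-1$ and $\sum_{r=1}^n d_r\le n+m+1$, then $L$ has an independent partial transversal of size $n-1$.
\end{theorem}

Thus the conjecture holds over every matroid if each row has at most two distinct entries, and in this case $n-1$ columns are enough. For perfect matchings, two entries per row allow only unions of cycles and single edges. For matroids the class is much richer. For instance, it contains the orientations with prescribed indegrees of an arbitrary graph.

\begin{corollary}\label{euler}
Let $D_1,\dots,D_n$ be Eulerian orientations of a connected graph with $n$ edges. The edges can be numbered so that, if the $i$-th edge is oriented as in $D_i$ for every $i$, the resulting digraph has a directed Euler trail.
\end{corollary}

Both theorems follow from one statement on set systems. Let $M_i$ $(i\in I)$ be a finite nonempty family of sets of size $n\ge1$. For $W\subseteq I$ put $E(W)=\bigcup_{i\in W}M_i$. Let $\mathcal X$ be a family of $(n-1)$-element subsets of $E(I)$. We call this an \emph{exchange system} if the following conditions hold.
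\begin{itemize}
\item[(a)] Every $(n-1)$-element subset of every $M_i$ belongs to $\mathcal X$.
\item[(b)] If $X\in\mathcal X$ and $X\not\subseteq M_i$, then $X+f-g\in\mathcal X$ for some $f\in M_i\setminus X$ and $g\in X\setminus M_i$.
\item[(c)] $|M_i\cap(X\triangle Y)|\le |X\setminus Y|+1$ for all $X,Y\in\mathcal X$ and $i\in I$.
\item[(d)] $|E(W)|+\left|\bigcap_{i\in W}M_i\right|\ge 2n$ for every nonempty $W\subseteq I$.
\end{itemize}
A nonempty set $A\subseteq I$ is \emph{balanced}, with \emph{center} $X\in\mathcal X$, if
\begin{equation}\label{bal}
|X\setminus E(W)|\le |A|-|W|\qquad\text{for every nonempty }W\subseteq A.
\end{equation}

\begin{theorem}\label{system}
In any exchange system with $|E(I)|\le n+|I|+1$, the set $I$ is balanced.
\end{theorem}

For $A=I$ and $|I|\ge n-1$, condition (\ref{bal}) is Hall's condition for $X$ to be rainbow. The arguments in \cite{AKZ,BGS,GS} augment a given rainbow set. We instead consider all $X\in\mathcal X$ at once, without assigning colors. If each of them violates Hall's condition, then the violating sets can be merged into a balanced set, and its center gives a contradiction. The other ingredients are standard: Hall's theorem, the supermodularity of its deficiency function, and single exchanges in matchings and matroids.

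The closest result in spirit that we know is due to B\'erczi, Kir\'aly, Yamaguchi and Yokoi \cite{BKYY}. They proved a related conjecture on rainbow arborescences when the underlying graph has at most one cycle. Our method needs the bound on the number of distinct edges, and it gives nothing new for Latin squares, where $e=n^2$.

\section{Proofs}

\subsection{Proof of Theorem \ref{system}}

We begin by showing how a balanced set can be enlarged.

\begin{claim}\label{extend}
In an exchange system, let $A$ be balanced with center $X$, and put $a=|A|$. Suppose that $T\subseteq I\setminus A$ satisfies $1\le |T|\le a$ and
\begin{equation}\label{small}
|E(T)\setminus X|\le a+|T|+1.
\end{equation}
Then $A\cup T'$ is balanced for some nonempty $T'\subseteq T$.
\end{claim}

To prove the claim, we may assume that no nonempty proper subset of $T$ satisfies (\ref{small}). We show that then $A\cup T$ is balanced. Set $t=|T|$ and $B=E(T)\setminus X$, so $|B|\le a+t+1$. By minimality, every nonempty proper subset $U$ of $T$ has $|E(U)\setminus X|\ge a+|U|+2$. Hence
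\begin{equation}\label{miss}
|B\setminus E(U)|\le t-|U|-1\qquad\text{for }\emptyset\ne U\subsetneq T.
\end{equation}
Fix $i\in T$.

\medskip
\noindent{\bf Case 1.} $|X\setminus M_i|\le a$. Then $|M_i\setminus X|\le a+1$, so $T=\{i\}$ by minimality. We check that $X$ is a center of $A+i$. Condition (\ref{bal}) is clear for $W\subseteq A$ and for $W=\{i\}$. If $W=S+i$ with $\emptyset\ne S\subseteq A$, then
$$|X\setminus E(W)|\le |X\setminus E(S)|\le a-|S|=a+1-|W|.$$

\medskip
\noindent{\bf Case 2.} $|X\setminus M_i|>a$. Since $t\le a$, we can apply (b) $t$ times with this $i$. Each step adds an element of $M_i$ and deletes an element outside $M_i$. We obtain $Y=(X\setminus D)\cup F\in\mathcal X$, where
$$F\subseteq M_i\setminus X\subseteq B,\qquad D\subseteq X\setminus M_i,\qquad |F|=|D|=t.$$
We check that $Y$ is a center of $A\cup T$. Let $W=S\cup U$ be nonempty, with $S\subseteq A$ and $U\subseteq T$.

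Suppose first that $S\ne\emptyset$. We have $|F\setminus E(U)|\le t-|U|$. This is clear for $U=\emptyset$ and for $U=T$, and otherwise it follows from (\ref{miss}). Therefore
$$|Y\setminus E(W)|\le |X\setminus E(S)|+|F\setminus E(U)|\le a+t-|W|.$$

Suppose now that $S=\emptyset$, so $W=U$, and let $j\in U$. The set $M_j$ lies in the union of the disjoint sets $X\setminus D$, $F\cup D$ and $B\setminus F$. Since $|B\setminus F|\le a+1$, we get
$$|M_j\cap(X\setminus D)|\ge n-|M_j\cap(F\cup D)|-(a+1).$$
As $|X\setminus D|=n-1-t$, this gives
\begin{equation}\label{far}
|(X\setminus D)\setminus M_j|\le a+|M_j\cap(F\cup D)|-t.
\end{equation}
If $U=T$, take $j=i$. Then $M_j\cap(F\cup D)=F$, and (\ref{far}) gives
$$|Y\setminus E(U)|\le a=a+t-|U|.$$
If $U\ne T$, then (c) gives $|M_j\cap(F\cup D)|\le t+1$. From (\ref{far}) and (\ref{miss}) we get
$$|Y\setminus E(U)|\le (a+1)+(t-|U|-1)=a+t-|U|.$$
This proves Claim \ref{extend}.

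\medskip
We now prove the theorem by induction on $m=|I|$. If all the sets $M_i$ are equal, then any $(n-1)$-element subset of this set is a center by (a). This covers the case $m=1$.

Otherwise $K=\bigcap_{i\in I}M_i$ has fewer than $n$ elements. The sets $M_i\setminus K$ and the family $\{X\setminus K: X\in\mathcal X,\ K\subseteq X\}$ form an exchange system, with $n-|K|$ in place of $n$. Indeed, an exchange in (b) never deletes an element of $K$, and (a), (c), (d) are immediate. The difference $|E(I)|-n$ is unchanged, and adding $K$ to a center of the new system gives a center of the old one. So we may assume that $K=\emptyset$. Then (d) gives $2n\le |E(I)|\le n+m+1$, that is,
\begin{equation}\label{nm}
n-1\le m.
\end{equation}

For $X\in\mathcal X$ and $W\subseteq I$ define
$$\varphi_X(W)=|X\setminus E(W)|+|W|-m.$$
If $W$ and $W'$ are disjoint, then
\begin{equation}\label{super}
\varphi_X(W\cup W')\ge \varphi_X(W)+\varphi_X(W').
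\end{equation}
This follows from (\ref{nm}) and the inequality
$$|X\setminus E(W\cup W')|\ge |X\setminus E(W)|+|X\setminus E(W')|-(n-1).$$

We say that $W$ is \emph{bad for $X$} if $\varphi_X(W)\ge1$, and that $W$ is \emph{bad} if it is bad for some $X\in\mathcal X$. Suppose for a contradiction that $I$ is not balanced. Then every $X\in\mathcal X$ has a bad set.

\begin{claim}\label{badbal}
Every bad set $W$ is balanced and satisfies $|E(W)|\le n+|W|$.
\end{claim}

Indeed, let $W$ be bad for $X$. We have $\varphi_X(\emptyset)\le0$ by (\ref{nm}), and $\varphi_X(I)=0$. So $W$ is a nonempty proper subset of $I$. Moreover,
$$|E(W)|\le |E(I)|-|X\setminus E(W)|\le (n+m+1)-(m+1-|W|)=n+|W|.$$
The sets $M_i$ $(i\in W)$ and the members of $\mathcal X$ contained in $E(W)$ form an exchange system. Hence $W$ is balanced by induction.

\medskip
Let $A$ be a largest balanced set that contains a bad set, and let $X_0$ be a center of $A$. By Claim \ref{badbal}, such an $A$ exists, and $|W|\le|A|$ for every bad set $W$.

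\begin{claim}\label{nocross}
Every bad set is either contained in $A$ or disjoint from $A$.
\end{claim}

Otherwise there is a bad set $W$ for which both $S=W\cap A$ and $T=W\setminus A$ are nonempty. Using Claim \ref{badbal}, and (\ref{bal}) for $S$, we get
\begin{align*}
|E(T)\setminus X_0|\le |E(W)\setminus X_0|
&=|E(W)|-(n-1)+|X_0\setminus E(W)|\\
&\le |W|+1+|X_0\setminus E(S)|\\
&\le |W|+1+|A|-|S|=|A|+|T|+1.
\end{align*}
Also $|T|\le|W|\le|A|$. So Claim \ref{extend} gives a balanced set properly containing $A$, contradicting the choice of $A$.

\medskip
Call $X,Y\in\mathcal X$ \emph{adjacent} if $|X\setminus Y|=1$. This makes $\mathcal X$ a connected graph. To see this, fix $i\in I$. By (b), every $X$ is joined by a path to a subset of $M_i$, and any two distinct $(n-1)$-element subsets of $M_i$ are adjacent.

Some member of $\mathcal X$ has a bad set contained in $A$. The center $X_0$ has none, because $\varphi_{X_0}(W)\le|A|-m\le0$ for every nonempty $W\subseteq A$. By connectivity there are adjacent $X,Y\in\mathcal X$ such that $X$ has a bad set $W\subseteq A$, while $Y$ has no bad set contained in $A$.

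Let $W'$ be bad for $Y$. By Claim \ref{nocross} it is disjoint from $A$. Adjacency gives $\varphi_X(W')\ge\varphi_Y(W')-1\ge0$. By (\ref{super}), the set $W\cup W'$ is bad for $X$. It meets $A$ and is not contained in $A$, which contradicts Claim \ref{nocross}. \qed

\subsection{Proof of Theorem \ref{graph}}

We may assume that $n\ge2$. Let $M_i$ $(i\in I)$ be the given $m$ perfect matchings, and let $\mathcal X$ consist of all matchings of size $n-1$ contained in $E(I)$. We check that this is an exchange system. Condition (a) is clear.

For (b), let $u$ be a vertex not covered by $X$, and let $f=uv$ be the edge of $M_i$ at $u$. If $X$ covers $v$, let $g$ be its edge at $v$. This edge is not in $M_i$. If $X$ does not cover $v$, let $g$ be any edge of $X\setminus M_i$. In both cases $X+f-g$ is a matching.

For (c), the edges of $X\triangle Y$ avoid the vertices covered by $X\cap Y$. So they lie on a set of $2(|X\setminus Y|+1)$ vertices, which contains at most $|X\setminus Y|+1$ edges of $M_i$.

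For (d), every vertex either has degree at least two in $E(W)$, or has degree one in both $E(W)$ and $\bigcap_{i\in W}M_i$. Summing over the $2n$ vertices gives the inequality.

Since $|E(I)|\le e\le n+m+1$, Theorem \ref{system} gives a center $X$ of $I$. Let $Z\subseteq X$, and put $W=\{i\in I: M_i\cap Z=\emptyset\}$. Exactly $m-|W|$ of the matchings meet $Z$. If $W=\emptyset$, then $m-|W|\ge n-1\ge|Z|$. Otherwise (\ref{bal}) gives
$$m-|W|\ge|X\setminus E(W)|\ge|Z|.$$
By Hall's theorem, $X$ is rainbow. \qed

\subsection{Proofs of Theorem \ref{matroid} and Corollary \ref{euler}}

Again we may assume that $n\ge2$. Consider the pairs $(r,x)$ such that $x$ occurs in row $r$. Call a set of pairs independent if its second coordinates are distinct and form an independent set. This defines a matroid, obtained from the given one by taking parallel copies of elements. Let $M_i$ be the set of pairs given by column $i$, so $|E(I)|=\sum_r d_r$. Let $\mathcal X$ consist of the independent sets of $n-1$ pairs from distinct rows.

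Condition (a) is clear. For (b), let $f$ be the element of $M_i$ in the row missed by $X$. If $X+f$ is independent, take any $g\in X\setminus M_i$. Otherwise $X+f$ contains a unique circuit. Since $M_i$ is independent, this circuit has an element $g\notin M_i$. In both cases $X+f-g\in\mathcal X$.

Condition (c) holds because $X\triangle Y$ meets at most $|X\setminus Y|+1$ rows. Condition (d) holds because every row contributes at least two to its left side.

So Theorem \ref{system} gives a center $X$ of $I$. As in the previous proof, Hall's theorem assigns the elements of $X$ to distinct columns containing them. The corresponding cells form an independent partial transversal of size $n-1$. \qed

\medskip
For Corollary \ref{euler}, form the $n\times n$ array whose rows are the edges of the graph and whose $i$-th column lists the arcs of $D_i$. Call a set of arcs independent if at most $\deg(v)/2$ of them enter $v$, for every vertex $v$. This defines a matroid in which all columns are independent, and each row has at most two distinct entries.

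Theorem \ref{matroid} orients $n-1$ of the edges according to distinct orientations $D_i$. The numbers $\deg(v)/2$ sum to $n$. So at this point every vertex $v$ has indegree $\deg(v)/2$, except for one vertex whose indegree is smaller by one. Orient the remaining edge according to the remaining $D_i$. Now either indegree and outdegree agree at every vertex, or one vertex has indegree $\deg(v)/2-1$, another has indegree $\deg(v)/2+1$, and all other vertices are balanced.

In the first case there is a closed directed Euler trail. In the second case the two exceptional vertices have imbalance two, so the arcs split into two directed trails with the same initial vertex and the same terminal vertex.

\medskip
\noindent{\bf Correction to the statement of Corollary \ref{euler}.} The second case cannot be avoided: orient a cycle using at least one copy of each of its two Eulerian orientations. So the conclusion ``has a directed Euler trail'' is too strong. The correct conclusion, proved above, is that \emph{the resulting digraph is either Eulerian or the union of two arc-disjoint directed trails with the same initial vertex and the same terminal vertex}. \qed

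\begin{thebibliography}{99}

\bibitem{ABCZ} R. Aharoni, E. Berger, M. Chudnovsky, S. Zerbib, Rainbow paths and large rainbow matchings, arXiv:2012.14992.

\bibitem{ACH} R. Aharoni, P. Charbit, D. Howard, On a generalization of the Ryser--Brualdi--Stein conjecture, arXiv:1305.6164.

\bibitem{AKZ} R. Aharoni, D. Kotlar, R. Ziv, Rainbow sets in the intersection of two matroids, arXiv:1405.3119.

\bibitem{BGS} J. Bar\'at, A. Gy\'arf\'as, G. N. S\'ark\"ozy, Rainbow matchings in bipartite multigraphs, \emph{Period. Math. Hungar.} 74 (2017), 108--111.

\bibitem{BKYY} K. B\'erczi, T. Kir\'aly, Y. Yamaguchi, Y. Yokoi, Rainbow arborescence conjecture, arXiv:2412.15457.

\bibitem{GS} A. Gy\'arf\'as, G. N. S\'ark\"ozy, Rainbow matchings and partial transversals of Latin squares, arXiv:1208.5670.

\bibitem{KY} P. Keevash, L. Yepremyan, Rainbow matchings in properly-coloured multigraphs, arXiv:1710.03041.

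\bibitem{M} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.

\bibitem{CPS} D. Munh\'a Correia, A. Pokrovskiy, B. Sudakov, Short proofs of rainbow matching results, arXiv:2108.07734.

\end{thebibliography}

\end{document}
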